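\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,booktabs,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\PosSLP}{\mathsf{PosSLP}}

\title{Optimal Extensive-Form Correlation in Stochastic Games\\ Requires Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of optimal extensive-form correlated equilibria (EFCE) and their Stackelberg version (SEFCE) in finite-horizon stochastic games. Zhang, Cheng and Conitzer gave efficient algorithms for two players who take turns. We determine what happens when either restriction is dropped. (1) Deciding whether some EFCE reaches a given social welfare is $\EXP$-complete for two players, even without chance moves. (2) For three players who take turns, the threshold problems for both SEFCE and optimal EFCE are $\EXP$-complete. These problems therefore have no polynomial-time algorithms, unconditionally. (3) Exact SEFCE for two players is $\PSPACE$-complete. (4) In both classes of games, approximating either solution concept to a precision given in binary is $\PSPACE$-complete.

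The exponential lower bounds come from a way of running an exponentially long computation with polynomially many min--max operations on convex functions of one variable.
\end{abstract}

\section{Introduction}

Correlation is a standard route to tractability in game theory. The correlated equilibria of a normal-form game are the solutions of a linear program, so the best one can be found efficiently. The analogous concept for dynamic games is the extensive-form correlated equilibrium (EFCE) \cite{vSF}, in which a mediator recommends one action at a time. In the Stackelberg version (SEFCE), one player commits to a policy and acts as the mediator. If past play is public and the game is given as a tree, both remain linear programs of polynomial size.

Dynamic games, however, are usually given as stochastic games, that is, by a graph of states. Two firms that share a warehouse for a year are described by the date and the stock level, while the tree lists every sequence of orders. The best equilibrium may need this whole history, since a firm that gives way today must be compensated later. Can the best equilibrium be found without unfolding the graph into an exponentially large tree?

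Zhang, Cheng and Conitzer \cite{ZCC} showed that it can when two players take turns. They compute an exact SEFCE in polynomial time, and an $\eps$-optimal $\eps$-EFCE with a number of arithmetic operations polynomial in the size of the graph and $\log(1/\eps)$. For simultaneous moves or more players, the known approximation schemes depend polynomially on $1/\eps$, and the known exact method is to unfold the graph. We show that these limitations are inherent.

\subsection{Our Results}

All games in this paper have a finite horizon, public states and actions, and explicitly listed rewards and transitions. Our results concern the threshold problems defined in Section~\ref{sec:prelim}, and are summarized in Table~\ref{tab}.
\begin{itemize}
\item Exact optimal EFCE is $\EXP$-complete for two players, even with deterministic transitions and a bounded number of actions (Theorem~\ref{thm:two}). Exact SEFCE and exact optimal EFCE are $\EXP$-complete for three players who take turns (Theorem~\ref{thm:three}).
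\item Exact SEFCE for two players is $\PSPACE$-complete (Theorem~\ref{thm:sefce}).
\item In both classes of games, approximating SEFCE or optimal EFCE is $\PSPACE$-complete when $\eps$ is given in binary, even if incentive constraints may be violated by $\eps$ (Theorem~\ref{thm:approx}).
\end{itemize}

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
Games & Precision $\eps$ in binary & Exact SEFCE & Exact optimal EFCE\\
\midrule
Two players, turn-taking & polynomial \cite{ZCC} & polynomial \cite{ZCC} & $\PosSLP$-hard\\
Two players, general & $\PSPACE$-complete & $\PSPACE$-complete & $\EXP$-complete\\
Three or more, turn-taking or general & $\PSPACE$-complete & $\EXP$-complete & $\EXP$-complete\\
\bottomrule
\end{tabular}
\caption{Entries without a citation are proved here.}
\label{tab}
\end{table}

By the time hierarchy theorem, the $\EXP$-complete problems require time $2^{L^{\Omega(1)}}$ in the worst case on inputs of length $L$. No complexity assumption is involved. Nor is the cause the size of the output: it is equally hard to find the first recommendation of an optimal equilibrium (Corollary~\ref{cor:first}).

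We also address the case that \cite{ZCC} solve only approximately. Exact optimal EFCE for two players who take turns is at least as hard as $\PosSLP$, the problem of deciding whether a straight-line program computes a positive integer (Theorem~\ref{thm:posslp}). This is the one entry for which we do not prove a matching upper bound.

\subsection{Further Related Work}

In tree form, an optimal EFCE of a two-player game without chance moves can be found in polynomial time, while chance moves and imperfect information together make the problem $\mathsf{NP}$-hard \cite{vSF}. Bo\v{s}ansk\'y et al.\ \cite{BBH} give algorithms for SEFCE on trees, and list its complexity on acyclic graphs as open. The turn-taking case was solved in \cite{ZCC}, and Theorem~\ref{thm:sefce} settles the case of simultaneous moves.

Algorithms for stochastic games build on the recursive description of equilibrium payoffs by Abreu, Pearce and Stacchetti \cite{APS}. Value sets are approximated in \cite{MG,MNIW} for correlated equilibria and in \cite{LMC} for commitment. Gan et al.\ \cite{GMMR} give an algorithm polynomial in $1/\eps$ for a finite-horizon principal--agent model that includes two-player SEFCE. Corollary~\ref{cor:eth} shows that this dependence cannot be made subpolynomial under the exponential time hypothesis. Gan and Majumdar \cite{GM} give bicriteria approximation schemes for discounted games, and prove $\mathsf{NP}$-hardness in that setting when incentives must hold exactly.

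Normal-form correlation leads to different problems. Cheval et al.\ \cite{CHPS} prove that optimizing over normal-form correlated equilibria of multiplayer extensive-form games is $\PSPACE$-hard. Anagnostides et al.\ \cite{ADF} study finding some normal-form correlated equilibrium of a Markov game.

Our proofs adapt several known ideas. Tracking incentive constraints through increasing welfare weights is the method of Marcet and Marimon \cite{MM}. Storing a tape in the digits of a real number is standard in the study of piecewise affine maps \cite{KCG}. Our doubling step is a variant of Hartman's composition of differences of convex functions \cite{Har}, and its telescoping squares resemble the sawtooth expansion of $x^2$ in \cite{Yar}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Stochastic games.}
There are $k$ players and states $1,\dots,n$. Play starts in state $1$ and ends in state $n$. In a state $s<n$, the players simultaneously choose actions from finite sets that may depend on $s$. The joint action $a$ yields a reward vector $r(s,a)\in[0,1]^k$, and the next state is $s'>s$ with probability $P(s,a,s')$. Everyone then observes $a$ and $s'$. Utilities are expected total rewards, and all data are rational. A game is \emph{turn-taking} if in each state at most one player has more than one action.

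Vectors are compared coordinatewise, $e_i$ is the $i$th unit vector, and $\one$ is the all-ones vector. The games in Section~\ref{sec:exact} pay rewards only on the last step of a play, and we let these be arbitrary rationals. One increasing affine map moves them into $[0,1]$ without changing the equilibria.

\paragraph{Extensive-form correlation.}
We use the definitions of \cite{ZCC}, extended to simultaneous moves and $k$ players. A mediator's \emph{policy} draws a joint action at each step, depending on all past states, recommendations and actions, and privately tells each player their component. A player who disobeys receives no further recommendations. Player $i$ is \emph{$\eps$-best responding} if, conditioned on any obedient history and recommendation to $i$ of positive probability, no plan that begins by disobeying gains more than $\eps$ over obeying throughout.

The \emph{constrained} players are all players for EFCE, and all but player $1$ (the leader) for SEFCE. A policy is \emph{$\eps$-feasible} if every constrained player is $\eps$-best responding, and \emph{feasible} if this holds with $\eps=0$. An EFCE is a feasible policy in the first sense. An SEFCE maximizes the leader's utility among feasible policies in the second sense. Let $V_\eps(s)$ be the set of utility vectors of $\eps$-feasible policies of the game started in $s$, and let $V(s)=V_0(s)$. After an obedient history all past recommendations are public, so the continuation of an $\eps$-feasible policy is again $\eps$-feasible.

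\paragraph{Computational problems.}
The input is a game, a threshold $\tau$, and a vector $\alpha\ge0$ of weights summing to one. For SEFCE, $\alpha=e_1$. The \emph{exact} problem asks whether some $v\in V(1)$ has $\alpha\cdot v\ge\tau$. The \emph{high-precision} problem also receives $\eps\in(0,1)$ in binary. An algorithm for it must accept if such a $v$ exists, and must reject if every $v\in V_\eps(1)$ has $\alpha\cdot v<\tau-\eps$.

\paragraph{The recursion for utility vectors.}
Let $u_i^p(s)$ be player $i$'s value in the zero-sum game from $s$ in which the others jointly minimize $i$'s utility. Put $d_i(s,a)=r_i(s,a)+\sum_{s'}P(s,a,s')u_i^p(s')$. The next lemma is standard (cf.\ \cite{APS,ZCC}), and is proved in Appendix~\ref{app:exact}.

\begin{lemma}\label{lem:rec}
Each $V(s)$ is a nonempty polytope. For $s<n$ it consists of the vectors $\sum_a p(a)q(a)$, where $p$ is a distribution over joint actions, $q(a)=r(s,a)+\sum_{s'}P(s,a,s')w(a,s')$ with $w(a,s')\in V(s')$, and
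\begin{equation}\label{eq:ic}
\sum_{a:\,a_i=b}p(a)\bigl(q_i(a)-d_i(s,(b',a_{-i}))\bigr)\ge0
\end{equation}
for every constrained player $i$ and all actions $b\ne b'$ of $i$. Both exact problems are in $\EXP$.
\end{lemma}

\section{Exact Equilibria}\label{sec:exact}

\subsection{Overview of Our Approach}

\paragraph{Incentive constraints as minimization.}
Describe a subgame by its best weighted welfare, as a function of the weights. A choice of the mediator takes a maximum of such functions, and a chance move takes an average. An incentive constraint minimizes over the weight of one player. With two players who take turns, a binding constraint leads to a single point of the Pareto frontier, which the algorithms of \cite{ZCC} compute once and store. With a third player or simultaneous moves, one real parameter survives the constraint. We capture the resulting operations by \emph{min--max programs}.

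\paragraph{Doubling a computation.}
We encode a machine configuration as a number $x$ with exponentially many digits, so that one step is a piecewise affine map $F$. This map is not convex, but a small multiple of it is a difference of two convex functions. One minimization over $y$ can then force $y=F(x)$ and evaluate the same two functions at $y$, which doubles the number of simulated steps. Each step leaves an unwanted convex term in the value. We choose these terms to telescope, so that the final value can be compared with a known threshold.

\paragraph{From programs to games.}
Three players who take turns implement a program directly: the weights of the two followers hold the variables $x$ and $y$. With two players we instead build a matrix game whose incentive constraints force the mediator to solve a prescribed linear program.

\subsection{Min--Max Programs}

A \emph{min--max program} defines functions $f_0=0,f_1,\dots,f_N$ on $\R$ by instructions
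\begin{equation}\label{eq:instr}
f_\ell(x)=\min_{y\in[0,1]}\ \max_{e\in\{1,2\}}\ \bigl(a_ex+b_ey+c_e+f_{g_e}(x)+f_{h_e}(y)\bigr).
\end{equation}
Each instruction has its own rationals $a_e,b_e,c_e$ and indices $g_e,h_e<\ell$. The \emph{value} of the program is $f_N(0)$. Let $\kappa\ge1$ be an integer bounding every $|a_e|+|b_e|+|c_e|$. By induction, each $f_\ell$ is $N\kappa$-Lipschitz, and $|f_\ell|\le\Lambda:=2^N\kappa$ on $[0,1]$.

\begin{lemma}\label{lem:program}
It is $\EXP$-hard to decide whether the value of a min--max program is positive, even when the value is promised to be nonzero.
\end{lemma}

\begin{proof}
In this proof, all functions are considered on $[0,1]$.

\emph{Step 1: a queue machine.}
A queue machine has symbols $0,\dots,A-1$, control states $0,\dots,B-1$ with $B\ge2$, and a queue of fixed length $Z$. In one step it removes the front symbol. Depending on that symbol and its state, it then appends a symbol and changes state. State $B-1$ is accepting and absorbing.

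Fix a one-tape exponential-time Turing machine for an $\EXP$-complete language. Record its head and state in the scanned cell, so that one step replaces each cell by a function of that cell and its two neighbors. A queue machine that remembers the last two symbols removed simulates one such step in $Z$ steps, shifting the tape by one position. It accepts when it sees an accepting head. The queue starts with the initial configuration, followed by blanks, which we encode as $0$. For $Z=2^{p+1}$ with $p$ a suitable polynomial in the input length, the nonblank part does not reach the back of the queue before the Turing machine halts. Thus a fixed queue machine is in its accepting state after $Z^2$ steps exactly when the input is in the language.

\emph{Step 2: encoding configurations.}
Let $D=AB$ and $M=8D$. The \emph{code} of the configuration with state $q$ and queue $w_0,\dots,w_{Z-1}$ is
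\[
x=\frac1D\Bigl(qA+\sum_{j=0}^{Z-1}w_jM^{-j}\Bigr).
\]
Its \emph{leading digit} is $i=qA+w_0\in\{0,\dots,D-1\}$, and $x\in[i/D,\,i/D+1/M]\subseteq[0,1]$. The leading digit determines the next state $q'$ and the appended symbol $w'$. The code of the next configuration is therefore
\[
F(x)=M(x-\zeta_i),\qquad\text{where }\ \zeta_i=\frac{i-q'A/M-w'M^{-Z}}{D}\in\Bigl[\frac iD-\frac1M,\ \frac iD\Bigr].
\]
For a code $x$ with leading digit $i$, we have
\begin{equation}\label{eq:sep}
M(x-\zeta_i)\in[0,1],\qquad |M(x-\zeta_j)|\ge6\quad(j\ne i).
\end{equation}
The initial code $x_0$ has polynomially many bits. Let $F_t$ be the $2^t$-fold iterate of $F$ on codes, let $T=2p+2$, and put $\mu_t=M^{-2^{t+1}}$. Then $2^T=Z^2$, $\mu_{t+1}=\mu_t^2$ and $M^{-Z}=\mu_p$.

\emph{Step 3: basic operations.}
One instruction produces a rational affine function, or the maximum of two earlier functions. If $g$ is $10$-Lipschitz, one instruction also produces
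\[
f(x)+g(x)=\min_y\bigl(f(x)+g(y)+10|x-y|\bigr).
\]
All summands below satisfy this condition. Next let $\phi_t(y)=5\mu_t(2y-1)$. If $|f|\le5$, then
\begin{equation}\label{eq:scale}
\mu_tf(x)=\min_y\bigl(\max\{f(x)-5(2y-1),\,0\}+\phi_t(y)\bigr),
\end{equation}
since the minimum is attained at $5(2y-1)=f(x)$. This is one instruction once $\phi_t$ is available. The function $\phi_0$ is explicit, and $\phi_{t+1}=\mu_t\phi_t$ is an instance of \eqref{eq:scale}. So we can multiply any function bounded by $5$ by any of $\mu_0,\dots,\mu_T$.

\emph{Step 4: doubling.}
For $t=0,\dots,T$ we construct $3$-Lipschitz functions $\Gamma_t^+$ and $\Gamma_t^-$ such that
\begin{equation}\label{eq:gamma}
\Gamma_t^\pm(x)=x^2-\mu_tF_t(x)^2\pm3\mu_tF_t(x)\qquad\text{for every code }x.
\end{equation}
These two properties imply $|\Gamma_t^\pm|\le5$ on all of $[0,1]$. Start with
\[
\Gamma_0^\pm(x)=\max_{0\le j<D}\Bigl(x^2-(x-\zeta_j)^2\pm\frac3M(x-\zeta_j)\Bigr).
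\]
Each term is affine in $x$, with slope $2\zeta_j\pm3/M\in[-3,3]$. With $z=M(x-\zeta_j)$, the term equals $x^2+\mu_0(-z^2\pm3z)$. At a code, \eqref{eq:sep} shows that $-z^2\pm3z$ is at least $-4$ for the leading digit and at most $-18$ for the others. This gives \eqref{eq:gamma} for $t=0$.

To produce a term in the program, write $\zeta_j=r-\mu_pr'$ with explicit rationals $r\in[-1/M,1]$ and $r'\in[0,1]$. The term is an explicit affine function plus
\[
\mu_p\bigl(r'(2r-2x\pm3/M)-\mu_pr'^2\bigr).
\]
The expression multiplied by the outer $\mu_p$ is bounded by $5$, so Step 3 applies.

Given level $t$, define
\[
\Gamma_{t+1}^\pm(x)=\min_y\Bigl(\max\bigl\{\Gamma_t^+(x)-3\mu_ty,\ \Gamma_t^-(x)+3\mu_ty\bigr\}+\mu_t\Gamma_t^\pm(y)\Bigr).
\]
By Step 3 this takes a constant number of instructions. For each $y$ the expression is $3$-Lipschitz in $x$, hence so is the minimum. At a code $x$, the inner maximum equals
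\[
x^2-\mu_tF_t(x)^2+3\mu_t|y-F_t(x)|.
\]
Since $\Gamma_t^\pm$ is $3$-Lipschitz, the minimum is attained at $y=F_t(x)$, which is again a code. Thus
\[
\Gamma_{t+1}^\pm(x)=x^2-\mu_tF_t(x)^2+\mu_t\bigl(F_t(x)^2-\mu_tF_{t+1}(x)^2\pm3\mu_tF_{t+1}(x)\bigr),
\]
which is \eqref{eq:gamma} for $t+1$.

\emph{Step 5: the answer.}
Let $\theta=((B-1)A-\frac12)/D$. Accepting codes are above $\theta$ and all other codes are below it. Produce $g=\Gamma_T^+-x_0^2+\mu_T(\theta^2-3\theta)$, and end the program with the constant function $\min_y(g(y)+3|y-x_0|)=g(x_0)$. With $z=F_T(x_0)$, the value is
\[
\mu_T\bigl((3z-z^2)-(3\theta-\theta^2)\bigr).
\]
As $3z-z^2$ is strictly increasing on $[0,1]$, the value is positive if the machine accepts and negative otherwise. The program has polynomial size.
\end{proof}

\subsection{Reduction to Turn-Taking Games}

A \emph{circuit} is a sequence of gates, each computing a nonempty polytope in $\R^k$. A gate is a rational point, the Minkowski sum of two earlier gates, the convex hull of two earlier gates, or the \emph{$i$-cut} $Q\cap\{v:v_i\ge0\}$ of an earlier gate $Q$. We describe a gate by its support function $H(\alpha)=\max_{v\in Q}\alpha\cdot v$ for $\alpha\ge0$. The first three kinds of gates give linear functions, sums and maxima. By linear programming duality, an $i$-cut gives
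\begin{equation}\label{eq:cut}
\alpha\mapsto\inf_{t\ge0}H(\alpha+te_i).
\end{equation}
This infimum is $-\infty$ everywhere if the cut is empty, so one finite value shows that the cut is nonempty.

\begin{lemma}\label{lem:circuit}
Given a circuit with $k\ge2$ and output $Q$, one can construct in polynomial time a $k$-player turn-taking game with two properties. Every point of $Q$ is the utility vector of an EFCE. If all players $i$ for which the circuit has an $i$-cut are best responding, then the utility vector is at most some point of $Q$.
\end{lemma}

\begin{proof}
There is a state $(Q',d)$ for each gate $Q'$ and each $d$ up to the number of gates, where $d$ counts the sum gates passed so far. Play starts at $(Q,0)$. Let $K$ bound the absolute values of all coordinates in all sets $2^dQ'$.
\begin{itemize}
\item At a point $c$, the game ends with rewards $2^dc$.
\item At a sum, a fair coin selects one of the two inputs, and $d$ increases by one.
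\item At a convex hull, player $1$ selects an input. Player $2$ then either lets play continue there, or vetoes, which ends the game with rewards $-K\one$.
\item At an $i$-cut, player $i$ either continues to the input, or quits, which ends the game with $0$ for $i$ and $-K$ for the others.
\end{itemize}
We prove both properties for the state $(Q',d)$ and the set $2^dQ'$, by induction on the gate.

To obtain a given point, the mediator decomposes it into points of the inputs, randomizing at a convex hull. It never recommends quitting, and recommends a veto only after player $1$ disobeys. Disobeying at a convex hull then yields $-K$. Quitting at an $i$-cut yields $0$, whereas continuing yields at least $0$. So this policy is an EFCE.

For the second property, the rewards from vetoing or quitting are at most every point of $2^dQ'$. At an $i$-cut, the utility vector conditioned on continuing has a nonnegative $i$th coordinate. A point of the scaled input that dominates it therefore lies in the cut. The claim follows at every gate by convexity.
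\end{proof}

\begin{theorem}\label{thm:three}
Exact SEFCE and exact optimal EFCE are $\EXP$-complete in three-player turn-taking stochastic games.
\end{theorem}

\begin{proof}
Given a min--max program, we build a circuit in $\R^3$ without $1$-cuts whose support function at $e_1$ is $f_N(0)$. By Lemma~\ref{lem:circuit}, this number is player $1$'s best utility under both solution concepts. Lemmas~\ref{lem:rec} and~\ref{lem:program} then finish the proof.

Consider weights $(1,\lambda_2,\lambda_3)\ge0$. A point gate gives any rational affine function of $(\lambda_2,\lambda_3)$. Define offsets $o_\ell=4(N+1-\ell)$. For $0\le\ell<m\le N+1$ and $\{i,j\}=\{2,3\}$, we construct a gate with
\begin{equation}\label{eq:H}
H_{\ell,m,i}=f_\ell(\lambda_i-o_m)\qquad\text{whenever }\lambda_i-o_m\in[-1,2]\text{ and }\lambda_j\le o_\ell.
\end{equation}
For $\ell=0$ take the point $0$. For $\ell\ge1$, write $x=\lambda_i-o_m$ and $y=\lambda_j-o_\ell$, and take the $j$-cut of
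\[
\max_{e\in\{1,2\}}\bigl(a_ex+b_ey+c_e+H_{g_e,m,i}+H_{h_e,\ell,j}\bigr)+(N+2)\kappa\max\{0,-y,y-1\}.
\]
If $x,y\in[-1,2]$, both weights are at most $o_\ell+2$, which is less than $o_{g_e}$ and $o_{h_e}$. By induction the earlier gates then equal $f_{g_e}(x)$ and $f_{h_e}(y)$. The first maximum is $(N+1)\kappa$-Lipschitz in $y$ on this range. So the minimum of the whole expression over $y\in[-1,2]$ is attained in $[0,1]$, and equals $f_\ell(x)$.

This minimizer is interior to $[-1,2]$, and support functions are convex. It is thus a global minimizer over $\lambda_j$. It has $\lambda_j\ge o_\ell$, so \eqref{eq:cut} gives \eqref{eq:H}. The output gate is $H_{N,N+1,2}$, which equals $f_N(0)$ at $(1,0,0)$.
\end{proof}

With two players, circuits can still multiply numbers. This gives the following result, which we prove in Appendix~\ref{app:exact}.

\begin{theorem}\label{thm:posslp}
Exact optimal EFCE is $\PosSLP$-hard in two-player turn-taking stochastic games.
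\end{theorem}

\subsection{Reduction to Two-Player Games}

Fix a min--max program and put $\alpha(x)=(1,1+x)$. We build a two-player game with one nonterminal state $s_\ell$ for each function $f_\ell$, such that its EFCE satisfy
\begin{equation}\label{eq:inv}
\max_{v\in V(s_\ell)}\alpha(x)\cdot v=f_\ell(x)\qquad\text{for all }x\in[0,1].
\end{equation}
In $s_0$ the game ends with rewards $0$. Suppose that $s_0,\dots,s_{\ell-1}$ have been built and satisfy \eqref{eq:inv}, and let the integer $U$ bound their rewards in absolute value. Instruction \eqref{eq:instr} has four \emph{calls} $j=1,2,3,4$. They go to the states $s_{g_1},s_{g_2},s_{h_1},s_{h_2}$, whose sets of EFCE utilities we denote by $V_1,\dots,V_4$.

\paragraph{Plans.}
A \emph{plan} consists of masses $m_1,\dots,m_4\ge0$, promises $Q_1,\dots,Q_4\in[-U,U]^2$, and a number $t$ with $|t|\le\Lambda+6U$, such that $m_1+m_2=1$, $m_3=m_1$, $m_4=m_2$, and
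\[
t\le\sum_{e=1}^2m_e(b_ey+c_e)+\alpha(y)\cdot(Q_3+Q_4)\qquad\text{for }y=0,1.
\]
The last inequality then holds for all $y\in[0,1]$. With $\bar a=m_1a_1+m_2a_2$, the \emph{output} of the plan is $Q_0=(t-\bar a,\bar a)+Q_1+Q_2$, so that
\[
\alpha(x)\cdot Q_0=t+\bar ax+\alpha(x)\cdot(Q_1+Q_2).
\]

\begin{lemma}\label{lem:plan}
Fix $x\in[0,1]$ and a minimizer $y$ in \eqref{eq:instr}. Let $\alpha_1=\alpha_2=\alpha(x)$, $\alpha_3=\alpha_4=\alpha(y)$, and $\varphi_j=\max_{w\in V_j}\alpha_j\cdot w$.
\begin{enumerate}
\item[(a)] Every plan satisfies $\alpha(x)\cdot Q_0\le f_\ell(x)+\sum_{j=1}^4(\alpha_j\cdot Q_j-m_j\varphi_j)$.
\item[(b)] Some plan with $Q_j=m_jw_j$ and $w_j\in V_j$ for all $j$ has $\alpha(x)\cdot Q_0=f_\ell(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the constraint on $t$ gives $\alpha(x)\cdot Q_0\le\sum_em_e(a_ex+b_ey+c_e)+\sum_j\alpha_j\cdot Q_j$. By \eqref{eq:inv} for the earlier states and the choice of $y$, the first sum is at most $f_\ell(x)-\sum_jm_j\varphi_j$.

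For (b), the tuples of masses and promises with $Q_j\in m_jV_j$ form a compact convex set. With $t$ as large as possible,
\[
\alpha(x)\cdot Q_0=\min_{y'\in[0,1]}\Bigl(\sum_em_e(a_ex+b_ey'+c_e)+\alpha(x)\cdot(Q_1+Q_2)+\alpha(y')\cdot(Q_3+Q_4)\Bigr).
\]
The expression is affine in $y'$ and affine in the tuple. By the minimax theorem, its max--min equals its min--max, which is $f_\ell(x)$.
\end{proof}

\paragraph{The matrix game.}
Plans form a polytope with a bounded number of vertices. List every vertex twice, and let $\beta$ range over this list. Write $m_j(\beta)$ and $Q_j(\beta)$ for the data of $\beta$. Both players have the \emph{main actions} $j$ and $(\beta,j)$, for $j=1,\dots,4$. The following pairs of main actions are \emph{matched}.
\begin{center}
\begin{tabular}{lll}
\toprule
Player 1 & Player 2 & Outcome\\
\midrule
$j$ & $j$ & no reward; move to the state of call $j$\\
$j$ & $(\beta,j)$ & end with rewards $(-Q_j(\beta)_1,\ 0)$\\
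$(\beta,j)$ & $j$ & end with rewards $(0,\ -Q_j(\beta)_2)$\\
$(\beta,j)$ & $(\beta,j')$, for any $j'$ & end with rewards $\frac{26}{16}Q_0(\beta)$\\
\bottomrule
\end{tabular}
\end{center}
Each $(\beta,j)$ is matched with five actions of the opponent, and each $\beta$ occurs in $24$ matched pairs.

For each main action $a$, a player has further actions called the \emph{tests} of $a$. A test ends the game. Against an action $b$ matched with $a$, it pays the player who uses it as follows.
\begin{itemize}
\item The action $a=(\beta,j)$ has one test for each $b_0$ matched with it. The test pays the reward of $a$ against $b$, plus $4/5$ if $b=b_0$ and minus $1/5$ otherwise.
\item The action $a=j$ has two tests. One pays $\Lambda$ against $j$ and $-\Lambda m_j(\beta)$ against $(\beta,j)$. The other pays the negatives of these amounts.
\end{itemize}
Let $U^*$ be the least integer bounding $U$, $\Lambda$ and the absolute values of all rewards specified so far. Every pair of actions that is not matched ends the game, and every reward not yet specified is $-9U^*$.

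\begin{lemma}\label{lem:matrix}
The state $s_\ell$ satisfies \eqref{eq:inv}.
\end{lemma}

\begin{proof}
Fix $x$ and use the notation of Lemma~\ref{lem:plan}.

\emph{Lower bound.}
Write the plan of Lemma~\ref{lem:plan}(b) as a convex combination of the listed vertices with weights $\nu_\beta\le1/2$. This is possible because each vertex is listed twice. Recommend each matched pair containing $\beta$ with probability $\nu_\beta/26$. Recommend $(j,j)$ with probability $m_j/26$, followed by an EFCE with utilities $w_j$. These probabilities sum to one, since $\sum_jm_j=2$. The first three rows of the table cancel in expectation, so the utility vector is $Q_0$.

A test of the recommended action $(\beta,j)$ gains nothing, because the opponent's action is uniform on the five matched actions. On recommendation $j$, obeying and both tests all give $0$.

Any other deviation from a recommendation $a$ uses a main action $a'\ne a$, or a test of $a'$. We claim that the opponent's action is unmatched with $a'$ with conditional probability at least $1/5$. If $a=(\beta,j)$, this holds because no other main action is matched with all five of its partners. If $a=j$, the opponent plays $(\beta,j)$ with probability at least $\nu_\beta/2$, and $a'$ is matched with at most one of these actions. The probability is then at least $1/4$. So the deviation gives at most $\frac45U^*-\frac95U^*=-U^*$, while obeying gives at least $-U^*$. The policy is an EFCE.

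\emph{Upper bound.}
Take any EFCE. In an unmatched pair, a player using a main action receives $-9U^*$, the lowest possible reward. Hence the incentive constraints against tests remain true when we delete all terms for unmatched pairs.

The tests of $(\beta,j)$ say that none of its five matched pairs has more than a fifth of their total probability, so the five are equally likely. This holds for both players. Therefore all $24$ pairs containing $\beta$ have the same probability $p_\beta$. Let $p=\sum_\beta p_\beta$. Let $m_j,Q_j,Q_0$ now refer to the average of the vertices with weights $p_\beta/p$, or to an arbitrary plan if $p=0$.

Let $\pi_j$ be the probability of $(j,j)$, and let $w_j\in V_j$ be the continuation utilities there (arbitrary if $\pi_j=0$). Put $\delta_j=|\pi_j-pm_j|$. The tests of $j$, for both players, give
\[
\sigma_j:=\pi_jw_j-pQ_j\ \ge\ \Lambda\delta_j\one.
\]
The matched pairs have total probability $\pi=24p+\sum_j\pi_j$, so $|\pi-26p|\le\sum_j\delta_j$. They contribute $v'=26pQ_0+\sum_j\sigma_j$ to the utility vector. By Lemma~\ref{lem:plan}(a) and $\alpha_j\cdot w_j\le\varphi_j$,
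\begin{align*}
\alpha(x)\cdot v'
&\le26pf_\ell(x)+\sum_j\Bigl(26(\pi_j-pm_j)\varphi_j-26\,\alpha_j\cdot\sigma_j+\alpha(x)\cdot\sigma_j\Bigr)\\
&\le\pi f_\ell(x)+\sum_j\bigl(27\Lambda\delta_j-24\,\one\cdot\sigma_j\bigr)\ \le\ \pi f_\ell(x).
\end{align*}
The second line uses $|f_\ell(x)|,|\varphi_j|\le\Lambda$, $\alpha_j\ge\one$, $\alpha(x)\le2\cdot\one$ and $\one\cdot\sigma_j\ge2\Lambda\delta_j$. In an unmatched pair at least one player receives $-9U^*$, so the weighted reward is at most $2U^*-9U^*\le f_\ell(x)$. Adding the two contributions proves the bound.
\end{proof}

\begin{theorem}\label{thm:two}
It is $\EXP$-complete to decide whether a two-player stochastic game has an EFCE with at least a given social welfare. This holds even for deterministic transitions and a number of actions bounded by an absolute constant.
\end{theorem}

\begin{proof}
Start the game in $s_N$. Since $\alpha(0)=(1,1)$, the best social welfare is $f_N(0)$. Each polytope of plans has a fixed number of variables and inequalities, and $U$ occurs only in their constant terms. From one state to the next, $U+\Lambda$ grows by at most a constant factor. So all numbers have polynomial length, and the construction takes polynomial time. Apply Lemmas~\ref{lem:rec} and~\ref{lem:program}.
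\end{proof}

\begin{corollary}\label{cor:first}
In the settings of Theorems~\ref{thm:three} and~\ref{thm:two}, it is $\EXP$-hard to find the first recommendation of an optimal equilibrium, even when it is deterministic and the same in all optimal equilibria.
\end{corollary}

\begin{proof}
Let player $1$ first choose between the constructed game and the outcome $0$. Then give player $2$ a veto, as in Lemma~\ref{lem:circuit}. The optimal value of the constructed game is nonzero, and its sign determines the first recommendation.
\end{proof}

\section{High-Precision Equilibria and Two-Player SEFCE}\label{sec:approx}

The reductions above produce doubly exponentially small values, and the two-player reduction uses the incentive constraints of both players. So they apply neither to approximation nor to two-player SEFCE. For these problems we give a different reduction. It keeps the Pareto frontier below a parabola, and makes the two touch exactly at the winning positions of a combinatorial game.

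\subsection{Useful Facts}

A \emph{subset-sum game} has rounds $t=0,\dots,N-1$ and a nonnegative integer target $T$. Each round is existential or universal, and its owner picks one of two nonnegative integers $\theta_t^0,\theta_t^1$, given in binary. The existential player wins if the chosen numbers sum to $T$. Deciding the winner is $\PSPACE$-complete \cite{FJ,Tra}.

Let $X_N=\{T\}$. Let $X_t$ be the union of $X_{t+1}-\theta_t^0$ and $X_{t+1}-\theta_t^1$ in an existential round, and their intersection in a universal round. The existential player wins if and only if $0\in X_0$.

For $X\subseteq\mathbb Z$ put $\Delta(\xi,X)=\min\{1/2,\operatorname{dist}(\xi,X)\}$, with $\Delta(\xi,\emptyset)=1/2$. This is $1$-Lipschitz in $\xi$, and it turns unions into minima. It also turns intersections into maxima, because at most one integer is at distance less than $1/2$ from $\xi$.

\subsection{Reduction and Analysis}

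We treat two players with simultaneous moves ($k=2$) and three players who take turns ($k=3$) together. Call all players other than player $1$ followers. The \emph{holder} $h(t)$ is player $3$ if $k=3$ and $t$ is odd, and player $2$ otherwise. Let
\[
S_t=\sum_{t'<t}\max\{\theta_{t'}^0,\theta_{t'}^1\},\qquad S=\max\{S_N,T,1\},\qquad R=(2N+1)S^2,\qquad B_t=3R(N+1-t).
\]
For $x,\xi\in[0,S]$, define a curve and a weight vector in $\R^k$ by
\[
\gamma_t(x)=B_t\one-(2Stx+x^2)e_1+xe_{h(t)},\qquad
\alpha_t(\xi)=e_1+2St\sum_{i\ge2}e_i+2\xi e_{h(t)}.
\]
Direct calculation gives
\begin{equation}\label{eq:par}
\alpha_t(\xi)\cdot(\gamma_t(x)-\gamma_t(\xi))=-(x-\xi)^2,\qquad
\alpha_{t+1}(x)-\alpha_t(\xi)\in\{0\}\times[0,4S]^{k-1}.
\end{equation}

\paragraph{The game.}
Play starts in $s_0$. In state $s_t$ with $t<N$, a number $\theta\in\{\theta_t^0,\theta_t^1\}$ is selected without reward. Player $1$ selects it in an existential round, and a fair coin in a universal round. For $x\in[0,S_t]$ let
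\[
\rho(x)=\gamma_t(x)-\gamma_{t+1}(x+\theta).
\]
The quadratic terms cancel, so $\rho$ is affine. Its coordinates lie in $[2R,4R]$. Play passes through the following \emph{adder} and then, unless someone quits, moves to $s_{t+1}$. Quitting ends the game and pays only the player who quits.
\begin{itemize}
\item If $k=2$, player $1$ picks $z\in\{0,S_t\}$ while player $2$ simultaneously stays or quits. Staying pays the vector $\rho(z)$. Quitting pays $B_t+z$.
\item If $k=3$, first $h(t+1)$ stays, or quits for $B_t$. Then player $1$ picks $z\in\{0,S_t\}$, and $\rho(z)$ is paid. Finally $h(t)$ stays, or quits for $B_{t+1}$.
\end{itemize}
In $s_N$, player $2$ either stays, which ends the game with rewards $\gamma_N(T)$, or quits for $0$. All rewards lie in $[0,2B_0]$.

\begin{lemma}\label{lem:yes}
If $0\in X_0$, then some EFCE gives player $1$ utility $B_0$.
\end{lemma}

\begin{proof}
The mediator tracks the sum $x\in[0,S_t]$ of the numbers selected so far, and recommends existential choices that keep $x\in X_t$. In an adder it draws $z$ with mean $x$, and tells the followers to stay. If player $1$ ever disobeys, it tells the followers to quit from then on.

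By backward induction, the onward utility vector in $s_t$ is $\gamma_t(x)$. In an adder, each follower is thus indifferent between staying and quitting. In $s_N$ staying is better. If player $1$ disobeys in $s_t$, he receives nothing more. If he disobeys in an adder, he receives at most $4R$. Obeying there gives at least $2R$ now and at least $2R$ later.
\end{proof}

\begin{lemma}\label{lem:no}
Let $v$ be the utility vector of a policy from $s_t$ under which the followers are $\eps$-best responding. For all $\xi\in[0,S]$,
\begin{equation}\label{eq:no}
\alpha_t(\xi)\cdot(v-\gamma_t(\xi))\le-4^{t-N}\Delta(\xi,X_t)^2+8S(N-t)\eps.
\end{equation}
\end{lemma}

\begin{proof}
Call a vector \emph{$t$-low} if it is at most $\gamma_t(x)-e_1$ for some $x\in[0,S]$. For such a vector, \eqref{eq:par} shows that the left side of \eqref{eq:no} is at most $-1$. It therefore satisfies \eqref{eq:no}, and also \eqref{eq:adder} below. Quitting at the first opportunity in round $t$ gives a $t$-low vector. For $k=3$, quitting at the second opportunity gives a $(t+1)$-low onward vector.

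We use backward induction. In $s_N$, the vector $v$ is a mixture of $\gamma_N(T)$ and an $N$-low vector, so \eqref{eq:no} follows from \eqref{eq:par}.

For $t<N$, put $c=4^{t+1-N}\le1$. We first show that the utility vector $v$ at the start of the adder for $\theta$ satisfies
\begin{equation}\label{eq:adder}
\alpha_t(\xi)\cdot(v-\gamma_t(\xi))\le-\tfrac c2\Delta(\xi,X_{t+1}-\theta)^2+8S(N-t)\eps.
\end{equation}
By linearity we may condition on the first follower being told to stay. Let $x$ be the conditional mean of $z$, and $w$ the conditional expected utility vector after $\rho(z)$ is paid. Then $v=\rho(x)+w$, so
\[
\sigma:=v-\gamma_t(x)=w-\gamma_{t+1}(x+\theta).
\]
The first option to quit gives $\sigma_{h(t+1)}\ge-\eps$, by the first expression for $\sigma$. For $k=3$, the second option gives $\sigma_{h(t)}\ge-\eps$, by the second expression. So $\sigma_i\ge-\eps$ for all followers $i$, and \eqref{eq:par} yields
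\[
\alpha_t(\xi)\cdot(v-\gamma_t(\xi))=-(x-\xi)^2+\alpha_t(\xi)\cdot\sigma
\le-(x-\xi)^2+\alpha_{t+1}(x+\theta)\cdot\sigma+8S\eps.
\]
The vector $w$ is a mixture of vectors that satisfy \eqref{eq:no} at level $t+1$. Hence the right side is at most
\[
-(x-\xi)^2-c\,\Delta(x,X_{t+1}-\theta)^2+8S(N-t)\eps.
\]
Since $\Delta$ is $1$-Lipschitz and $a^2+cb^2\ge\frac c2(a+b)^2$, this proves \eqref{eq:adder}.

In an existential round, any mixture of the two adders retains at least the smaller of the two squared distances. In a universal round, the fair coin retains at least half of the larger one. Either way \eqref{eq:no} holds with coefficient $c/4=4^{t-N}$.
\end{proof}

The matching upper bounds are proved in Appendix~\ref{app:approx}.

\begin{lemma}\label{lem:upper}
Both high-precision problems are in $\PSPACE$, for any number of players. Exact SEFCE for two players is in $\PSPACE$.
\end{lemma}

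\begin{theorem}\label{thm:approx}
High-precision SEFCE and high-precision optimal EFCE are $\PSPACE$-complete, both in two-player stochastic games and in three-player turn-taking stochastic games.
\end{theorem}

\begin{proof}
Take the objective $\alpha_0(0)=e_1$, the threshold $\tau=B_0$, and $\eps=4^{-N}/(8(8SN+1))$. If $0\in X_0$, Lemma~\ref{lem:yes} reaches $\tau$ under both solution concepts. Otherwise $\Delta(0,X_0)=1/2$. By Lemma~\ref{lem:no}, every $\eps$-feasible policy then gives player $1$ at most $B_0-4^{-N-1}+8SN\eps<\tau-\eps$. Finally, divide the rewards, $\tau$ and $\eps$ by $2B_0$. Membership is Lemma~\ref{lem:upper}.
\end{proof}

\begin{theorem}\label{thm:sefce}
Exact SEFCE is $\PSPACE$-complete in two-player stochastic games.
\end{theorem}

\begin{proof}
An exact algorithm solves the high-precision problem. Apply Theorem~\ref{thm:approx} and Lemma~\ref{lem:upper}.
\end{proof}

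\begin{corollary}\label{cor:eth}
Under the exponential time hypothesis, none of the problems in Theorem~\ref{thm:approx} can be solved in time $(1/\eps)^{o(1)}$ times a polynomial in the input length.
\end{corollary}

\begin{proof}
By sparsification \cite{IPZ} and the textbook reduction from 3SAT, the hypothesis rules out time $2^{o(N)}$ for Subset Sum with $N$ numbers of $O(N)$ bits. Such an instance is a subset-sum game with only existential rounds, and our reduction gives $1/\eps=2^{O(N)}$.
\end{proof}

\appendix

\section{Omitted Proofs in Sections~\ref{sec:prelim} and~\ref{sec:exact}}\label{app:exact}

\begin{proof}[Proof of Lemma~\ref{lem:rec}]
Continuations of a feasible policy are feasible. A player who disobeys can secure $u_i^p(s')$ from the next state $s'$ onward, so \eqref{eq:ic} is necessary. The mediator can hold that player to $u_i^p(s')$, so \eqref{eq:ic} is also sufficient.

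For nonemptiness, use backward induction and choose $w(a,s')\in V(s')$ independently of $a$. For a constrained player, obeying is as good as any strategy, so $w_i(a,s')\ge u_i^p(s')$. Any correlated equilibrium $p$ of the one-shot game with payoffs $q$ then satisfies \eqref{eq:ic}.

Now unfold the game, and introduce a variable for the probability of each obedient history followed by a joint action. The flow equations and the utility vector are linear in these variables. So is \eqref{eq:ic} at each history, once it is multiplied by the probability of that history. Thus $V(s)$ is a linear image of a polytope. The values $u_i^p$ come from $n$ rounds of solving matrix games, and each round multiplies bit lengths by at most a polynomial factor. The linear program therefore has exponential size, and can be written down and solved in exponential time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:posslp}]
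An instance of $\PosSLP$ \cite{ABKM} computes an integer $z$ from $1$ using $+$, $-$ and $\times$. It asks whether $z-1\ge0$. Represent each intermediate integer as a ratio $a/s$ with $|a|\le1$ and $0<s\le1$. Use the pair $(aa',ss')$ for a product, and $(as'/2\pm a's/2,\ ss'/2)$ for a sum or difference. It then suffices to test $a\ge0$ for the output $a$ of a program with constants $1$ and $1/2$ whose values all lie in $[-1,1]$.

For an integer $r\ge2$, let $C_r=\{\alpha\in\R^2_{>0}:1/r\le\alpha_2/\alpha_1\le r\}$. Call $a$ \emph{available on $C_r$} if the circuit has gates whose support functions on $C_r$ are $a\alpha_1$, $-a\alpha_1$, $a\alpha_2$ and $-a\alpha_2$. Rational constants are available, and availability is preserved by sums and differences.

Suppose $a,b\in[-1,1]$ are available on $C_r$, with $r\ge5$. With $O(r)$ further gates we obtain a support function that equals
\[
b\alpha_2-(r-2)b\alpha_1+2\,\bigl|\alpha_2-(r-2)\alpha_1-a\alpha_1\bigr|
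\]
on $C_r$. For fixed $\alpha_1$, this is minimized at $\alpha_2=(r-2+a)\alpha_1$, with value $ab\alpha_1$. The minimizer is interior to $C_r$, so it is global by convexity. By \eqref{eq:cut}, the $2$-cut has support function $ab\alpha_1$ on $C_{r-3}$. Replacing $b$ by $-b$ and exchanging the players shows that $ab$ is available on $C_{r-3}$.

Start with $r$ equal to $5$ plus three times the number of multiplications. We get a polynomial-size circuit whose support function at $(1,1)$ is the output $a$. By Lemma~\ref{lem:circuit}, $a$ is the best social welfare of an EFCE of the corresponding game.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:approx}}\label{app:approx}

\begin{proof}[Proof of Lemma~\ref{lem:upper}, high precision]
We give an alternating polynomial-time algorithm, which suffices by \cite{CKS}. Let $\eta=\eps/(2n)$. Compute the punishment values by backward induction, rounding down to a multiple of $\eta$ at every state. This takes polynomial time, and gives numbers $\tilde d_i$ with $d_i-n\eta\le\tilde d_i\le d_i$.

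A \emph{grid vector} is a point of $[0,n]^k$ whose coordinates are multiples of $\eta$. The algorithm guesses a grid vector $v$ with $\alpha\cdot v\ge\tau$, and checks the pair $(1,v)$. The check of $(n,v)$ accepts if $v=0$. To check $(s,v)$ for $s<n$, guess grid vectors $w(a,s')$ for all $a$ and $s'>s$, and form $q(a)$ as in Lemma~\ref{lem:rec}. Verify by linear programming that some distribution $p$ satisfies $\sum_ap(a)q(a)\ge v-\eta\one$, and satisfies \eqref{eq:ic} with $\tilde d_i$ in place of $d_i$. Then universally choose $(a,s')$ and check $(s',w(a,s'))$.

If $v$ is obtained by rounding up a point of $V(s)$, then $(s,v)$ is accepted. Indeed, take the decomposition from Lemma~\ref{lem:rec}, round up every $w(a,s')$, keep $p$, and use induction. So every yes-instance is accepted.

Conversely, an accepting computation defines a policy, which we complete by punishing disobedience optimally. Its onward utility vector at $(s,v)$ is at least $v-(n-s)\eta\one$. Hence obeying is worth at most $n\eta$ less than the verified constraints assume, and disobeying at most $n\eta$ more. The policy is $\eps$-feasible, with objective value at least $\tau-\eps$.
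\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}, exact two-player SEFCE]
For $s=n,\dots,1$ we compute $u_2^p(s)$ and a finite list $W(s)\subseteq V(s)$, such that every point of $V(s)$ is dominated by a point of $\operatorname{conv}W(s)$. Set $W(n)=\{0\}$. The answer can be read from $W(1)$.

\emph{One step.}
Fix $s<n$. Call a nonnegative direction \emph{critical} if it is $e_1$, $e_2$, or an outer normal of an edge of some $\operatorname{conv}W(s')$ with $s'>s$. A segment counts as an edge. There are at most $2+\sum_{s'>s}|W(s')|$ critical directions.

For an action $b$ of the follower and an action $a$ of the leader, let
\[
Q_{a}=r(s,(a,b))+\sum_{s'}P(s,(a,b),s')\operatorname{conv}W(s').
\]
Fix $b$ and a critical direction. The face of $Q_a$ in this direction is a possibly degenerate segment $[q_a^0,q_a^1]$. Its endpoints are obtained by substituting the corresponding endpoints of the faces of the sets $\operatorname{conv}W(s')$. Consider the polytope of distributions $(p_a^0,p_a^1)_a$ that satisfy
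\[
\sum_a\sum_{e\in\{0,1\}}p_a^e\bigl((q_a^e)_2-d_2(s,(a,b'))\bigr)\ge0\qquad\text{for all }b'\ne b.
\]
For each of its vertices, put $\sum_{a,e}p_a^eq_a^e$ into $W(s)$. Do this once for every $b$ and every critical direction. By Lemma~\ref{lem:rec}, $W(s)\subseteq V(s)$.

\emph{Correctness.}
The constraints \eqref{eq:ic} for different recommendations $b$ involve disjoint variables. It thus suffices to dominate a point $v\in V(s)$ that uses a single $b$ and a distribution $p$ over the leader's actions. By induction, $v$ is dominated by a Pareto-optimal point $v'$ of $\sum_ap_aQ_a$. The follower's constraints depend only on $p$ and his total utility, so they still hold for $v'$.

The point $v'$ maximizes some nonzero nonnegative direction over $\sum_ap_aQ_a$. Each of its summands with $p_a>0$ therefore maximizes this same direction over $Q_a$. If the direction is not critical, rotate it until it first becomes critical. The summands remain maximizers. So $v'$ is in the image of one of the polytopes above, and $v'\in\operatorname{conv}W(s)$.

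\emph{Space.}
Let $L$ be the input length. Each polytope has $O(L)$ variables and constraints, so
\[
|W(s)|\le2^{O(L)}\Bigl(2+\sum_{s'>s}|W(s')|\Bigr).
\]
Each new number is obtained from polynomially many old ones by a bounded number of layers of sums, products, quotients and determinants of polynomial size. The same is true of $u_2^p(s)$, which is found by enumerating the bases of a matrix game. So bit lengths grow by a polynomial factor per state, and all data have total length $2^{\mathrm{poly}(L)}$.

One step consists of enumerating indices and bases, comparisons, arithmetic and determinants. Critical directions are enumerated through pairs of listed points, keeping only the first pair for each direction. All these operations need space polylogarithmic in the length of the data (see \cite{Ber} for determinants). Each step is therefore a transducer with work space $\mathrm{poly}(L)$. We compose the $n$ transducers by recomputing each intermediate bit when it is needed, which takes polynomial space in total.
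\end{proof}

\end{document}
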